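\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\def\ga{\gamma}
\def\lam{\lambda}
\def\De{\Delta}
\def\Om{\Omega}
\def\iy{\infty}
\def\pa{\partial}

\begin{document}

\title[Threshold for NLS with rotation]{Threshold for Blowup for NLS with Rotation: A Proof without the Virial Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Basharat, Hajaiej, Hu and Zheng that the mass of the free ground state $Q$ is the sharp threshold for blowup of the mass-critical NLS in a rotating harmonic trap. Global existence and blowup come from one inequality, which bounds the potential energy of the free NLS from above or from below according to the size of the mass. The lens transform turns the lower bound into collapse within a quarter of the trap period. No virial identity, pseudo-conformal law or blowup theorem for the free NLS is used.
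\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $n\ge2$, $\ga>0$ and $\lam>0$. The focusing mass-critical nonlinear Schr\"odinger equation with rotation (RNLS) on $\R^{1+n}$ is
\begin{equation}\label{e:rnls}
iu_t=-\frac12\De u+\frac{\ga^2}{2}|x|^2u-\lam|u|^{4/n}u+i(Mx)\cdot\nabla u,
\qquad u(0)=u_0\in\Sigma,
\end{equation}
where $\Sigma=\{f\in H^1: xf\in L^2\}$ and $M$ is a real skew-symmetric matrix. For $Mx=\Om(-x_2,x_1,0,\dots,0)$ with $\Om\in\R$, the last term is the angular momentum term $-\Om L_zu$. In two dimensions the equation then describes an attractive Bose-Einstein condensate in a trap that turns with angular velocity $\Om$.

Put $q=2+4/n$, and let $Q\in H^1(\R^n)$ be the unique positive radial solution \cite{Kw89,Wein83} of
\begin{equation}\label{e:Q}
-\frac12\De Q-\lam Q^{1+4/n}=-Q.
\end{equation}
Weinstein \cite{Wein83} showed that $\norm{Q}_2$ is the threshold for blowup of the free NLS
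\begin{equation}\label{e:nls}
iv_s=-\frac12\De v-\lam|v|^{4/n}v,\qquad v=v(s,y),
\end{equation}
and Zhang \cite{Zh00} showed that a harmonic trap does not move this threshold. Our purpose is to reprove the extension to rotating traps, due to Basharat, Hajaiej, Hu and Zheng \cite[Theorem 1.1]{BHHZ}.

\begin{theorem}[threshold for global existence and blowup]\label{t:main}
Let $\ga>0$, $\lam>0$ and $M=-M^T$ be arbitrary.
\begin{enumerate}
\item[(a)] For every $u_0\in\Sigma$ with $\norm{u_0}_2<\norm{Q}_2$, equation \eqref{e:rnls} has a unique solution in $C(\R,\Sigma)$. It belongs to $L^q_{loc}(\R,L^q)$.
\item[(b)] For every $c\ge\norm{Q}_2$, the solution with $u_0=cQ/\norm{Q}_2$ blows up at a time $T_{max}\le\frac{\pi}{2\ga}$, that is, $\norm{\nabla u(t)}_2\to\iy$ as $t\to T_{max}$. Moreover,
\begin{equation}\label{e:growth}
\norm{\nabla u(t)}_2\ge\frac{\norm{\nabla u_0}_2}{\cos\ga t},\qquad 0\le t<T_{max}.
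\end{equation}
\end{enumerate}
\end{theorem}

The estimate \eqref{e:growth} is not part of the statement in \cite{BHHZ}. It is the form in which our argument produces blowup.

Let us review the known approaches. The proof in \cite{BHHZ} starts from the Cauchy theory for magnetic NLS. It establishes the conservation of angular momentum and a virial identity for \eqref{e:rnls}, solves the resulting o.d.e.\ for the variance $\int|x|^2|u|^2$, and applies the uncertainty principle at a zero of the variance. For $M=0$, Carles \cite{Car02a} obtains blowup from an analogue of the pseudo-conformal law, whose derivation contains the virial computation.

The shortest earlier route that we know is also due to Carles \cite{Car02c}. He transfers results from \eqref{e:nls} to the trap by the lens transform of \cite{Nie74,RVLTB}. This extends to $M\ne0$, since a rotating frame removes the angular momentum term \cite{AMS12}; the combined change of variables is the $\cR$-transform of Basharat, Hu and Zheng \cite{BHZ19}. For $c>\norm{Q}_2$, this route imports the theorem that free solutions in $\Sigma$ with negative energy blow up \cite{Gla77}, \cite[Theorem 4.2]{Wein83}, which rests on the virial identity. The identity is used once more in \cite[Corollary 3.1]{Car02c}, to show that $\norm{\nabla u}_2$ diverges.

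Our observation is that \emph{one never needs to know whether the free solution blows up}. The $\cR$-transform multiplies $\int|v|^q$ by $1/\cos^2\ga t$. Hence $u$ must collapse as soon as $\int|v|^q$ stays away from zero, and for negative energy this follows at once from energy conservation. The same relation gives the divergence of $\norm{\nabla u}_2$. This removes the virial identity, the approximation argument that justifies it in $\Sigma$, the o.d.e.\ for the variance and the uncertainty principle. We quote only the $H^1$ local theory for \eqref{e:nls} and the classical properties of $Q$, including the sharp Gagliardo-Nirenberg inequality.

The other ingredients are not new. The transform, its use in part (a) and the solution at $c=\norm{Q}_2$ are taken from \cite{Car02c,BHZ19}, and the a priori bound below the threshold is Weinstein's. It is well known that negative energy prevents dispersion. The link between dispersion of $v$ and regularity of $u$ at $t=\frac{\pi}{2\ga}$ appears in \cite[Section 4]{Car02c} and in Tao \cite{Tao09}. Our contribution is to use this link in place of the virial argument.

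Section \ref{s:prelim} states the quoted results. Section \ref{s:R} verifies the transform and deduces the local theory for \eqref{e:rnls}. The theorem is proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

For $f\in H^1\subset L^q$ we write
\[
K(f)=\frac12\norm{\nabla f}_2^2,\qquad P(f)=\frac{\lam n}{n+2}\norm{f}_q^q,\qquad E(f)=K(f)-P(f).
\]
A \emph{solution} of \eqref{e:rnls} or \eqref{e:nls} on an open interval $I$ is a function in $C(I,\Sigma)$ that satisfies the equation in the sense of distributions.

\subsection{The sharp Gagliardo-Nirenberg inequality}
The following is the inequality of \cite{Wein83} in the normalization \eqref{e:Q}, with the optimizer identified by \cite{Kw89}. For the decay of $Q$, see \cite[Section 8.1]{Caz03}.

\begin{lemma}\label{l:GN}
For all $f\in H^1$,
\begin{equation}\label{e:GN}
P(f)\le\theta K(f),\qquad\text{where }\ \theta=\big(\norm{f}_2/\norm{Q}_2\big)^{4/n}.
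\end{equation}
The function $Q$ lies in $\Sigma$, and equality holds for all multiples of $Q$.
\end{lemma}

\subsection{Wellposedness for the free NLS}

\begin{proposition}\label{p:free}
For $v_0\in\Sigma$, equation \eqref{e:nls} has a solution $v$ with $v(0)=v_0$ on an interval $(-S_{min},S_{max})$, of which every solution with these data is a restriction. The quantities $\norm{v(s)}_2$ and $E(v(s))$ are constant, and $K(v(s))\to\iy$ at each finite endpoint of the interval.
\end{proposition}

\begin{proof}
With $H^1$ in place of $\Sigma$, this is the local theory of Ginibre-Velo and Kato \cite{GV79,Kato87}, see \cite[Chapter 4]{Caz03}. The persistence of the weight is also standard \cite[Section 6.5]{Caz03}. We recall the argument to show that it needs no virial identity.

Let $\rho(y)=\min(|y|,R)$. Since $v$ is continuous in $H^1$ and $C^1$ in $H^{-1}$,
\[
\Big|\frac{d}{ds}\norm{\rho v}_2^2\Big|=2\Big|\Im\int\rho\,\bar v\,\nabla\rho\cdot\nabla v\Big|\le2\norm{\rho v}_2\norm{\nabla v}_2 .
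\]
So $\norm{\rho v(s)}_2$ is locally Lipschitz in $s$, uniformly in $R$. Letting $R\to\iy$ shows that $\norm{yv(s)}_2$ is finite and continuous. Thus $s\mapsto yv(s)$ is weakly continuous in $L^2$ with continuous norm, and is therefore continuous.
\end{proof}

\section{The $\cR$-transform for NLS with rotation}\label{s:R}

\subsection{The change of variables}
For $|t|<\frac{\pi}{2\ga}$ put
\[
a=\cos\ga t,\qquad b=\ga\tan\ga t,\qquad s=s(t)=\frac{\tan\ga t}{\ga},\qquad y=\frac{e^{tM}x}{a},
\]
and define, following \cite{BHZ19},
\[
(\cR v)(t,x)=a^{-n/2}e^{-ib|x|^2/2}\,v(s,y).
\]

\begin{lemma}\label{l:R}
Let $I\subset(-\frac{\pi}{2\ga},\frac{\pi}{2\ga})$ be an open interval containing $0$. Then $\cR$ is a bijection from the solutions of \eqref{e:nls} on $s(I)$ onto the solutions of \eqref{e:rnls} on $I$. If $u=\cR v$, then $u(0)=v(0)$, $\norm{u(t)}_2=\norm{v(s)}_2$ and
\begin{equation}\label{e:P}
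P(u(t))=\frac{P(v(s))}{\cos^2\ga t}\,.
\end{equation}
\end{lemma}

\begin{proof}
Dilations, rotations and multiplication by $e^{-ib|x|^2/2}$ are strongly continuous groups on $\Sigma$. Hence $\cR$ maps $C(s(I),\Sigma)$ bijectively onto $C(I,\Sigma)$. The stated identities follow by a change of variables, because $e^{tM}$ is orthogonal and $nq/2-n=2$.

It remains to compare the equations. Write $u=e^{-ib|x|^2/2}w$ with $w=a^{-n/2}v(s,y)$, and let $D=\pa_t-(bx+Mx)\cdot\nabla_x$. Direct differentiation gives
\[
Dy=0,\qquad Ds=a^{-2},\qquad D(a^{-n/2})=\frac{nb}{2}a^{-n/2},\qquad b'=b^2+\ga^2 .
\]
Using $Mx\cdot x=0$ and then these relations, we obtain
\begin{align*}
&e^{ib|x|^2/2}\Big(i\pa_t+\frac12\De-\frac{\ga^2}{2}|x|^2-i(Mx)\cdot\nabla\Big)u\\
&\qquad=i\Big(D-\frac{nb}{2}\Big)w+\frac12\De w+\frac12(b'-b^2-\ga^2)|x|^2w\\
&\qquad=a^{-n/2-2}\Big(iv_s+\frac12\De v\Big)(s,y).
\end{align*}
This holds in distributions, since the change of variables and the multipliers are smooth. The nonlinearity acquires the same factor:
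\[
e^{ib|x|^2/2}|u|^{4/n}u=a^{-n/2-2}\big(|v|^{4/n}v\big)(s,y).
\]
Hence $u$ solves \eqref{e:rnls} if and only if $v$ solves \eqref{e:nls}.
\end{proof}

\subsection{Wellposedness for RNLS}

\begin{proposition}\label{p:rnls}
Let $u_0\in\Sigma$.
\begin{enumerate}
\item[(a)] Equation \eqref{e:rnls} has a solution $u$ on an interval $(-T_{min},T_{max})$, of which every solution with data $u_0$ is a restriction. The norm $\norm{u(t)}_2$ is constant.
\item[(b)] If an endpoint of this interval is finite, then $K(u(t))\to\iy$ there, and \eqref{e:nls} has a maximal solution with $L^2$ norm $\norm{u_0}_2$ that is not global.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Equation \eqref{e:rnls} is autonomous, so any time may serve as the origin in Lemma \ref{l:R}. Proposition \ref{p:free} thus gives existence, uniqueness and conservation of mass near any initial time. In particular, the set of times at which two solutions agree is open as well as closed. The union of all solutions with data $u_0$ is the required $u$.

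(b) Suppose $T_{max}<\iy$; the other endpoint is treated in the same way. Move the origin of time so that $0<T_{max}<\frac{\pi}{2\ga}$, and let $v$ be the maximal solution of \eqref{e:nls} with $v(0)=u(0)$. By Lemma \ref{l:R}, $\cR^{-1}u$ is a restriction of $v$, and $\cR v$ is a restriction of $u$. Therefore $S_{max}=s(T_{max})<\iy$. With $\theta=(\norm{u_0}_2/\norm{Q}_2)^{4/n}$, it follows from \eqref{e:GN}, \eqref{e:P} and Proposition \ref{p:free} that, as $t\to T_{max}$,
\[
\theta K(u(t))\ge P(u(t))\ge P(v(s))=K(v(s))-E(v(0))\to\iy.\qedhere
\]
\end{proof}

\section{Global existence and blowup for RNLS}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\theta=(\norm{u_0}_2/\norm{Q}_2)^{4/n}$, and let $v$ be any maximal solution of \eqref{e:nls} with $\norm{v(0)}_2=\norm{u_0}_2$. Inequality \eqref{e:GN} reads $P\le\theta(E+P)$. By conservation of mass and energy,
\begin{equation}\label{e:key}
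(1-\theta)\,P(v(s))\le\theta\,E(v(0))
\end{equation}
on the lifespan of $v$. This bounds $P(v)$ from above if $\theta<1$, and from below if $\theta>1$.

\medskip
(a) Here $\theta<1$. For every such $v$, the quantity $P(v)$ is bounded, hence so is $K(v)=E(v)+P(v)$, and $v$ is global by Proposition \ref{p:free}. By Proposition \ref{p:rnls}, the solution $u$ is global and unique. Finally, $C(\R,\Sigma)\subset L^q_{loc}(\R,L^q)$ because $\Sigma\subset L^q$ continuously.

\medskip
(b) Here $\theta\ge1$ and $u_0$ is a multiple of $Q$, so $P(u_0)=\theta K(u_0)$. Take $v(0)=u_0$. We claim that
\begin{equation}\label{e:lower}
P(v(s))\ge P(u_0)
\end{equation}
on the lifespan of $v$. If $\theta>1$, this is \eqref{e:key} divided by $1-\theta$, since \eqref{e:key} is an equality at $s=0$. If $\theta=1$, then $v=e^{is}Q$ by \eqref{e:Q}, and $P(v)$ is constant.

For $0\le t<\min(T_{max},\frac{\pi}{2\ga})$ we have $u=\cR v$, by Lemma \ref{l:R} and uniqueness. Hence \eqref{e:GN}, \eqref{e:P} and \eqref{e:lower} give
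\[
\theta K(u(t))\ge P(u(t))=\frac{P(v(s))}{\cos^2\ga t}\ge\frac{P(u_0)}{\cos^2\ga t}=\frac{\theta K(u_0)}{\cos^2\ga t}\,.
\]
The right side tends to infinity as $t\to\frac{\pi}{2\ga}$, while $K(u(t))$ is continuous on $[0,T_{max})$. Therefore $T_{max}\le\frac{\pi}{2\ga}$, and \eqref{e:growth} holds. By Proposition \ref{p:rnls} (b), $\norm{\nabla u(t)}_2\to\iy$ as $t\to T_{max}$.
\end{proof}

\section{Concluding remarks}

1. The argument gives blowup for every $u_0\in\Sigma$ with $E(u_0)<0$. Indeed $P(v)\ge-E(u_0)$, so $P(u(t))\ge|E(u_0)|/\cos^2\ga t$ and $T_{max}\le\frac{\pi}{2\ga}$.

\medskip
2. The proof in \cite{BHHZ} also yields blowup for all nonzero data with $E(u_0)=0$, and a uniform $\Sigma$-bound in case (a). Neither is part of Theorem \ref{t:main}, but both can be recovered from Lemma \ref{l:R} in the manner of \cite{Car02a,Car02c}. With the origin of time at $t_0$ and $\phi=\ga(t-t_0)$, conservation of $E(v)$ says that
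\[
\frac12\norm{\cos\phi\,\nabla u(t)+i\ga\sin\phi\,xu(t)}_2^2-\cos^2\phi\,P(u(t))=E(u(t_0)),\qquad|\phi|<\frac\pi2 .
\]
If $u_0\ne0$ and $T_{max}>\frac{\pi}{2\ga}$, then taking $t_0=0$ and $\phi\to\frac\pi2$ gives $E(u_0)=\frac{\ga^2}{2}\norm{xu(\frac{\pi}{2\ga})}_2^2>0$. This is the first assertion. For a global solution, adding the identities for two origins at distance $\frac{\pi}{2\ga}$ shows that $E(u)+\frac{\ga^2}{2}\norm{xu}_2^2$ is constant between them, and hence on $\R$. Since $E\ge(1-\theta)K$, the second assertion follows.

\medskip
3. Lemma \ref{l:R} requires the critical power, an isotropic trap and a constant $\lam$. The further results of \cite{BHHZ}, on supercritical powers, inhomogeneous nonlinearities and orbital stability, are not treated here.

\end{document}
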